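\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsthm,amssymb}
\usepackage[colorlinks,linktocpage]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\newcommand{\Ga}{\mathbb{G}_{a}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\SL}{\mathrm{SL}_{2}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Res}{Res}

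\begin{document}

\title[Affine and non-affine extensions of $\Ga$-torsors]{Affine and non-affine equivariant extensions of $\Ga$-torsors over punctured surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14R20; 14R25; 14L30; 14F18}

\begin{abstract}
Dubouloz, Hed\'en and Kishimoto classified the smooth quasi-projective extensions of a $\Ga$-torsor over a punctured surface whose action is proper and whose reduced degenerate fiber is an affine plane. They asked whether those of $\SL$ are always affine. We determine exactly which of these extensions are affine, for every torsor and every geometric quotient, in terms of an explicit multiplier ideal. The other extensions exist over every geometric quotient. They are not quasi-affine, and their algebras of regular functions are not finitely generated. In particular, the question has a negative answer.
\end{abstract}

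\maketitle

\section*{Introduction}

The quotient morphism of a nontrivial $\Ga$-action on a normal complex affine surface has one-dimensional fibers, and its degenerations were described by Fieseler \cite{Fie94}. On a threefold, a whole surface can be contracted to a point of the quotient. Hed\'en \cite{He16} began the study of the simplest such situation, where the quotient morphism is a $\Ga$-torsor away from that point. Dubouloz, Hed\'en and Kishimoto \cite{DHK} then singled out the following class.

\begin{defn*}
Let $S$ be a normal separated two-dimensional scheme essentially of finite type over a field of characteristic zero, let $o$ be a smooth closed point with residue field $\kappa$, and let $\rho:P\to S_*=S\setminus\{o\}$ be a $\Ga$-torsor. An \emph{extension of Type II} of $P$ is an integral quasi-projective $S$-scheme $\pi:X\to S$ with a proper $\mathbb{G}_{a,S}$-action and an equivariant identification $\pi^{-1}(S_*)=P$, such that $X$ is smooth along $\pi^{-1}(o)$ and $\pi^{-1}(o)_{\mathrm{red}}\simeq\A^2_\kappa$.
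\end{defn*}

They proved that these extensions are the $\Ga$-torsors extending $P$ over certain open subsets $S'$ of blow-ups of $S$. If $P$ is nontrivial near $o$, they constructed over each $S'$ some extensions that are affine over $S$; see also \cite{DHK2}. Since the original problem concerns affine threefolds, it remained to decide which members of the list are affine. In \cite[Question 3.11]{DHK} they asked whether all of them are when $P$ is $\SL\to\A^2\setminus\{0\}$.

Here is an example of what happens. For $\ell\geq3$ and $\mu\geq1$, glue $\SL=\{xv-yu=1\}$ to $\A^3=\Spec k[y,s,T]$ along $y\neq0$ by
\[
x=sy,\qquad v=yT+s^{\mu}y^{1-\ell}.
\]
The result is an extension of Type II. We will see that it is affine if and only if
\begin{equation}\label{eq:intro}
\frac1\mu+\frac1{\ell+\mu}+\frac2\ell>1. \tag{$*$}
\end{equation}
For $(\ell,\mu)=(4,3)$, for instance, we get a smooth threefold $\SL\sqcup\A^2$ that is not affine.

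Our main result, Theorem \ref{thm:main}, is a necessary and sufficient condition valid for all $P$ and all $S'$. An extension $X$ is described by a single gluing function $g$. If the pole of $g$ along the exceptional curve is small, then $X$ is affine over $S$. Otherwise the order of this pole and the curve of zeros of $g$ define a multiplier ideal at $o$, and $X$ is affine over $S$ exactly when this ideal does not annihilate the class of $P$. We also show that $\pi$ is affine as soon as it is quasi-affine, or as soon as $\pi_*\OO_X$ is finitely generated. Non-affine extensions exist for every $P$ and every $S'$ (Corollary \ref{cor:exist}). For $\SL$ over the first blow-up, the criterion becomes an explicit list (Proposition \ref{prop:list}). Reducible degenerate fibers and non-proper actions are not treated here.

Testing affineness by the positivity of a boundary divisor goes back to Goodman \cite{Goo69}, and was applied to torsors by Brenner \cite{Bre03,Bre13}. Proposition \ref{prop:fg} is modeled on the superheight criterion of \cite{Bre02}. We use divisors as functions on valuations in the manner of \cite{FJ04}, and Lemma \ref{lem:select} uses the tie-breaking argument familiar from birational geometry.

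The first section defines the invariants of an extension and collects the tools. The second establishes the obstructions to affineness. The third proves that there are no others, and ends with examples.

\tableofcontents

\section{Preliminaries}

\begin{notation}
From now on $P$ is nontrivial over every punctured neighborhood of $o$. Without this condition no extension of Type II is affine over $S$ \cite[\S3.3]{DHK}. A \emph{coordinate} on a $\Ga$-torsor is a function $T$ with $\partial T=1$, where $\partial$ is the vector field generating the action. References to \cite{DHK} follow the numbering of arXiv:1707.08768.
\end{notation}

\subsection{Extensions of Type II and their gluing functions}\label{sub:gluing}

Let $\overline S_1\to S$ be the blow-up of $o$, with exceptional curve $\overline E_1$. We use three known results.

\begin{itemize}
\item[(R1)] The extensions of Type II are the $\Ga$-torsors $X\to S'$ extending $P$, where $S'$ is one of the surfaces $S_n$ of \cite[\S3.1]{DHK}; see \cite[Theorem 3.7]{DHK}. One has $S'=Y\setminus B$, where $Y\to S$ is a sequence of blow-ups of $\kappa$-rational points with exceptional locus $E\cup B$. Here $E$ is irreducible, and $B$ is a connected curve meeting $E$ transversally in one point. For $n=1$, $S'=\overline S_1\setminus\{o_1\}$ and $B$ arises by blowing up $o_1\in\overline E_1$. For $n\geq2$, the morphism $S'\to\overline S_1$ is affine \cite[Lemma 3.4]{DHK}.
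\item[(R2)] If $\ell_0$ is the least integer such that $P$ extends to a torsor $W_0\to\overline S_1$ under $\OO(\ell_0\overline E_1)$, then $W_0$ is affine over $S$ \cite[Proposition 2.3 and Theorem 2.5]{DHK}.
\item[(R3)] A nontrivial $\Ga$-torsor over the punctured spectrum of a regular local ring of dimension two is affine \cite[Proposition 1.2]{DF14}, \cite[\S6]{Bre13}.
\end{itemize}

Affineness of $\pi$ can be checked after faithfully flat base change from $\OO_{S,o}$, and quasi-affineness of $\pi$ and finite generation of $\pi_*\OO_X$ are preserved by it. Until \S\ref{sub:examples} we therefore replace $S$ by $\Spec R$, where $R=k[[x,y]]$ and $k=\overline\kappa$. Let $\m$ be the maximal ideal of $R$, let $K$ and $L$ be the function fields of $S$ and $P$, and let $c\neq0$ be the class of $P$ in $H^1(S_*,\OO)=H^2_\m(R)$. Put
\[
E^\circ=E\setminus B\simeq\A^1,\qquad F=\pi^{-1}(o)_{\mathrm{red}},\qquad e=\ord_E(\m),\qquad a=e\ell_0 .
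\]
Let $H$ be $1/e$ times the divisor defined by $\m\OO_Y$. Thus $-H$ is nef, and $H=E$ on $S'$.

Let $U\subset S'$ be an affine neighborhood of $E^\circ$. For example, if $C_0$ is an irreducible non-exceptional curve meeting $B$ but not $E$, then $B\cup C_0$ supports an effective ample divisor, and one can take $U=Y\setminus(B\cup C_0)$. Choose a coordinate $T$ on $X|_U$, and a coordinate $\tau$ on $P|_U$ coming from a section over $U$ of the pull-back of $W_0$. The \emph{gluing function} of $X$ is
\[
g=\tau-T\in\OO(U\setminus E),\qquad\text{and we put}\quad \ell=-\ord_E g .
\]
Conversely, every $g\in\OO(U\setminus E)$ defines an extension by gluing $P$ and $U\times\A^1$.

\begin{lem}\label{lem:small}
If $\ell\leq a$, then $X$ is affine.
\end{lem}

\begin{proof}
The morphism $X\to\overline S_1$ is affine. For $n\geq2$ this follows from (R1). For $n=1$ it follows from (R3): if $X$ were trivial near $o_1$, it would extend over $\overline S_1$, and $H^1(\overline S_1,\OO)=0$ would give $c=0$. When $\ell\leq a$, the identity of $P$ extends to an $\overline S_1$-morphism $X\to W_0$. This morphism is affine, and $W_0$ is affine by (R2).
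\end{proof}

Assume now that $\ell>a$. As $R$ is complete, each non-exceptional irreducible curve on $Y$ meets $E\cup B$ in a single point. Let $C_g$ be the part of the divisor of zeros of $g$ formed by the components meeting $E^\circ$. Removing the other components from $U$, we have $\dv g=C_g-\ell E$ on $U$. Let $h\in R$ be an equation of the image of $C_g$ in $S$, and put
\begin{equation}\label{eq:invariants}
d=\ord_Eh,\qquad \beta=\frac{\ell}{\ell+d},\qquad b_*=\frac{\ell}{1+\beta}.
\end{equation}
For a divisorial valuation $w$ of $K$ centered at $o$, let $A(w)$ be its log discrepancy over $S$, and write $A_f(w)=A(w)+w(f)$ for $f\in R$.

\begin{defn}
The \emph{ideal of the extension} $X$ is
\[
\JJ_X=\Big\{f\in R\ :\ A_f(w)>\min\Big(\beta\,w(h),\ \frac{b_*}{e}\,w(\m)\Big)\ \text{ for all such } w\Big\}.
\]
\end{defn}

\subsection{Recollection on divisors and frames}

A \emph{model} is a normal integral $S$-scheme of finite type with function field $K$ or $L$. A \emph{divisor} is a $\Q$-Cartier $\Q$-divisor on a model, identified with its pull-backs. Its coefficient at a divisorial valuation or prime divisor $w$ is written $D(w)$. We put $[f]=-\dv f$.

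The pointwise maximum $D=\max(D_1,D_2)$ is a divisor on the normalized blow-up of $\OO(jD_1)+\OO(jD_2)$, for $j$ sufficiently divisible. The effective divisors $D-D_1$ and $D-D_2$ have disjoint supports. So for every complete curve $C$ there is an $i$ with $D=D_i$ near the generic point of $C$, and then
\begin{equation}\label{eq:max}
D\cdot C\geq D_i\cdot C .
\end{equation}
We say that $D_1<D_2$ \emph{along} a closed subset if that subset lies in the support of $\max(0,D_2-D_1)$. The strict inequality then holds at every valuation centered on it. A divisor is zero near a closed point if it vanishes at all divisorial valuations centered at that point. We often use the negativity lemma: a combination of exceptional curves over $S$ that has nonnegative degree on each of these curves is $\leq0$.

Let $Y'\to S$ be a sequence of point blow-ups, and let $\lambda\geq0$ be an exceptional divisor on $Y'$. Its multiplier ideal is
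\[
\JJ(\lambda)=H^0(Y',\OO(K_{Y'/S}-\fl\lambda))=\{f\in R: A_f(w)>\lambda(w)\text{ for all } w\},
\]
and it suffices to test the exceptional curves of $Y'$. Thus
\[
\JJ_X=\JJ(M),\qquad\text{where}\quad M=\min(\beta\dv h,\ b_*H).
\]

A \emph{$\lambda$-frame} is a family of coordinates $\tau_i$ on $P|_{V_i}$, for an affine open cover $(V_i)$ of $Y'$, such that $[\tau_i-\tau_j]\leq\lambda$ on $V_i\cap V_j$. It amounts to an extension of $P$ to a torsor under $\OO(\fl\lambda)$. It is also a $\lambda'$-frame for all $\lambda'\geq\lambda$. The divisor
\[
\varphi_\lambda=\max(0,[\tau_i]-\lambda)
\]
does not depend on $i$. The torsor $W_0$ gives an $aH$-frame having $\tau$ as one of its charts.

\begin{lem}\label{lem:frames}
a) A $\lambda$-frame exists if and only if $\JJ(\lambda)\,c=0$.

b) If $-\lambda$ is nef, any two $\lambda$-frames satisfy $[\tau_i-\tau_j']\leq\lambda$.
\end{lem}

\begin{proof}
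a) A frame exists if and only if $c$ maps to zero in the group $H^2$ of $\OO(\fl\lambda)$ with supports in the exceptional locus. By duality \cite{Lip78}, this group is the Matlis dual of $\JJ(\lambda)$, and the map is dual to the inclusion $\JJ(\lambda)\subset R\simeq\omega_R$. Its kernel is therefore the annihilator of $\JJ(\lambda)$.

b) Let $Q\geq0$ be the least exceptional divisor with $[\tau_i-\tau'_j]\leq\lambda+Q$ for all $i,j$. On a component $\Gamma$ of $Q$, the leading terms of these differences glue to a nonzero section of $\OO(\lambda+Q)|_\Gamma$. So $Q\cdot\Gamma\geq-\lambda\cdot\Gamma\geq0$, and $Q=0$ by negativity.
\end{proof}

\subsection{Relative completions of $P$}

If $\Gamma$ is an exceptional curve, $z$ is a generator of a rational function field over $K$, and $r\in\Q$, we call
\[
\sum f_jz^j\mapsto\min_j(\ord_\Gamma f_j-jr)
\]
the \emph{Gauss valuation} of $(z,r)$ over $\Gamma$.

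\begin{lem}\label{lem:completion}
Let $(V_i)$ be a cover of an open set $V\subset Y'$. Let $\Phi_i\in\OO(P|_{V_i})$ be polynomials in $T$ of the same positive degree, whose leading coefficients are local equations of an exceptional divisor $\Delta$. Assume that $\Theta=\max(0,[\Phi_i])$ does not depend on $i$.

a) $\Theta$ is Cartier and relatively ample on a model $\overline W$ that is projective over $V$. Its support is a section $\Sigma$, and $\OO(\Theta)|_\Sigma\simeq\OO(-\Delta)$.

b) For $0\neq f\in\OO(P)$, let $m(f)$ be the exceptional divisor on $V$ whose coefficient at each curve is minus the value of the Gauss valuation of $(\Phi_i,0)$ on the norm of $f$ from $L$ to $K(\Phi_i)$. If $\Gamma\subset V$ is a complete curve with $\Delta\cdot\Gamma=0$, then $m(f)\cdot\Gamma\geq0$.
\end{lem}

\begin{proof}
a) Let $\overline W_i$ be the normalization of $V_i\times\mathbb P^1$ in $L$, via $\Phi_i$. On it, $\Theta$ is the pull-back of $V_i\times\{\infty\}$, so it is Cartier and relatively ample. This property characterizes $\overline W_i$, so these schemes glue. Every component of $\Theta$ dominates $V$, and generically $\Theta$ is supported at $T=\infty$. Hence $\Sigma\to V$ is finite and birational, so it is an isomorphism. Near $\Sigma$, the sheaf $\OO(\Theta)$ is generated by $\Phi_i$, and $\Phi_i/\Phi_j$ restricts on $\Sigma$ to the quotient of the leading coefficients.

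b) For a Weil divisor $Q$ on $\overline W$, put $\langle Q\rangle=\deg(\Theta\cdot\Gamma\cdot Q)$, computed on the preimage of $\Gamma$, which is proper over $k$. Then $\langle\dv f\rangle=0$. Since $\Delta\cdot\Gamma=0$, we have $\langle\Sigma\rangle=0$, and $\Theta$ is nef on that preimage. So $\langle Q\rangle\geq0$ for every prime divisor $Q$ not lying over $o$. Over $S_*$ we have $\overline W\setminus\Sigma=P$, so these prime divisors, except $\Sigma$, occur in $\dv f$ with nonnegative coefficients. The part of $\dv f$ lying over $o$ pushes forward to $-m(f)\times\mathbb P^1$ on each $V_i\times\mathbb P^1$, so it contributes $-m(f)\cdot\Gamma$.
\end{proof}

Given a $\lambda$-frame, take $\Phi_i=\varpi_i\tau_i^p$, where $p\lambda$ is integral with local equations $\varpi_i$. Then $\Theta=p\varphi_\lambda$. We denote the resulting model by $\overline W_\lambda$, and put $W_\lambda=\overline W_\lambda\setminus\Sigma$. By a), a complete curve $C$ on any model satisfies
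\begin{equation}\label{eq:sigma}
\varphi_\lambda\cdot C=-\lambda\cdot C\qquad\text{if } C\subset\Supp\varphi_\lambda .
\end{equation}

If $-\lambda$ is ample, then $\Theta$ is semi-ample, by the following standard argument. The sheaf $\OO(\Theta)|_\Theta$ is ample, so the maps $H^1(\overline W_\lambda,\OO(j\Theta))\to H^1(\overline W_\lambda,\OO((j+1)\Theta))$ are eventually surjective. They are then eventually bijective, by noetherianity, so sections lift from $\Theta$. Hence, in this case, $\OO(W_\lambda)$ is a finitely generated $R$-algebra and $W_\lambda$ is projective over its spectrum.

\subsection{Resolving the gluing function}

Put $N=(\ell+d)H-\dv h$. On $U$ we have $N=[g]$. Along $B$ we have $N\geq\ell H$, by negativity applied to the part of $\dv h-dH$ supported on $B$. For a rational number $0<b<\ell$, put
\[
N_b=\max(N,bH),\qquad D_b=N_b-bH .
\]
These are exceptional divisors on a surface $Y_b$ obtained from $Y$ by blowing up points over $C_g\cap E$. Let $U_b\subset Y_b$ be the preimage of $U$.

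We call an exceptional curve of $Y_b$ \emph{outer} if it is contracted in $Y$. Let $I$ be the set of components of $D_b$; it contains $E$ and the components of $B$. Let $J$ be the set of the remaining exceptional curves. A curve of $J$ that meets $D_b$ is called a \emph{fold}. We have $N_b=N$ near $\Supp D_b$.

\begin{lem}\label{lem:tree}
a) $\Supp D_b$ is connected. The folds are pairwise disjoint, and each meets $D_b$ in one point. Some curve of $J$ lies over each point of $C_g\cap E$.

b) For an outer curve $\Gamma$, we have $H\cdot\Gamma=0$. The number $N_b\cdot\Gamma=D_b\cdot\Gamma$ is positive if $\Gamma$ is a fold, and zero otherwise.

c) If $f\in R$ satisfies $A_f\geq bH$ at the folds, then $A_f>bH$ at the other curves of $J$.
\end{lem}

\begin{proof}
Root the dual tree at $E$. Let $\Gamma'$ be an outer curve and $\Gamma$ its predecessor. For every effective divisor $Q$ on $Y$,
\[
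Q(\Gamma')/H(\Gamma')\geq Q(\Gamma)/H(\Gamma),\qquad A(\Gamma')/H(\Gamma')>A(\Gamma)/H(\Gamma).
\]
The first inequality is negativity, applied to $Q-\frac{Q(\Gamma)}{H(\Gamma)}H$ on the branch starting at $\Gamma'$. The second follows by induction on the blow-ups. Indeed, blowing up a point of a single exceptional curve keeps $H$ and raises $A$ by one, while blowing up a crossing adds the values of both $H$ and $A$.

In particular $N/H$ does not increase along outer branches. So $I$ is a subtree, and the folds are the roots of the components of its complement. This gives c) and the first two claims of a). The last claim holds because the strict transform of $C_g$ lies in the support of $N_b-N$, hence misses $D_b$. For b), note that $N$ and $H$ come from $Y$, and that $N_b=N$ near the curves of $I$.
\end{proof}

Over $U_b$ we put $\Psi=\max(0,[T])$.

\begin{lem}\label{lem:star}
Let $\lambda$ be a divisor on $Y_b$ with $0\leq\lambda\leq bH$, equal to $bH$ at the curves of $J$, and let $(\tau_i)$ be a $\lambda$-frame. Then $b\geq a$, and over $U_b$ we have
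\[
[\tau_i-\tau]\leq bH,\qquad \max([\tau_i-T],\lambda)=N_b .
\]
Consequently, at every divisorial valuation centered over $U_b$,
\begin{equation}\label{eq:star}
\text{the largest of }\ \varphi_\lambda+\lambda,\ \ \Psi,\ \ N_b\ \text{ is attained at least twice.}\tag{$\star$}
\end{equation}
\end{lem}

\begin{proof}
The ideal $\JJ(bH)=\JJ(\fl{b/e}\overline E_1)$ annihilates $c$, so $b\geq a$ by the minimality of $\ell_0$. The first inequality is then Lemma \ref{lem:frames} b) for $bH$. Write $\tau_i-T=g+(\tau_i-\tau)$. Where $D_b>0$, this gives $[\tau_i-T]=N_b>\lambda$. Where $D_b=0$, it gives $[\tau_i-T]\leq bH=\lambda=N_b$. Since $\varphi_\lambda+\lambda=\max([\tau_i],\lambda)$ and $\lambda\geq0$, property \eqref{eq:star} follows from the ultrametric inequality.
\end{proof}

\section{Non-affine $\Ga$-extensions of Type II}

\subsection{An obstruction to affineness}

\begin{prop}\label{prop:obstruction}
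Suppose that $\ell>a$ and $\JJ_X\,c=0$. Then $C_g\cap E\neq\emptyset$, and every regular function on $X$ is constant on the orbit above each point of $C_g\cap E$. In particular, $X$ is not quasi-affine.
\end{prop}

\begin{proof}
If $h$ were a unit, we would have $\JJ_X=R$, and so $c=0$. Thus $C_g\cap E\neq\emptyset$.

Take $b=b_*$. Then $M=bH-\beta D_b$ and $M+\beta N_b=\ell H$. By Lemma \ref{lem:frames} there is an $M$-frame $(\tau_i)$ on $Y_b$, and Lemma \ref{lem:star} applies to it. Write $\beta=q/p$ with $p$ sufficiently divisible. Over $U_b$ put
\[
\Phi_i=\varpi_i\tau_i^pT^q,
\]
where $\varpi_i$ is a local equation of $p\ell H$. The divisor $\max(0,[\Phi_i])$ does not depend on $i$. Indeed, where $[\tau_i]>M$ we have $[\tau_j]=[\tau_i]$. Where $[\tau_i]\leq M$, we have $[\tau_j]\leq M$ and $[T]\leq N_b$, so both $[\Phi_i]$ and $[\Phi_j]$ are $\leq0$.

Put $r=(\ell H-N_b)/\beta$. For an exceptional curve $\Gamma$, let $w_\Gamma$ be the Gauss valuation of $(\tau_i,M(\Gamma))$. If $\Gamma$ is outer or $\Gamma=E$, let $w'_\Gamma$ be that of $(T,r(\Gamma))$. Then $w'_E=\ord_F$, and $w_\Gamma=w'_\Gamma$ for $\Gamma\in J$.

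Extend the Gauss valuation of $(\Phi_i,0)$ over $\Gamma$ to an algebraic closure, and consider the conjugates of $T$ over $K(\Phi_i)$. If $\Gamma\in I$, then $[\tau_i-T]=N_b$ exceeds both $M$ and $r$ at $\Gamma$. The Newton polygon shows that $p$ conjugates satisfy $[\tau_i]=M$ and the other $q$ satisfy $[T]=r$. If $\Gamma\in J$, all of them satisfy $[T]=N_b=r$. Since the residue of $\Phi_i$ is transcendental, these conjugates induce $w_\Gamma$ and $w'_\Gamma$ on $L$. So for $0\neq f\in\OO(P)$ we have
\[
m(f)=p\delta+q\delta'\ \text{ on } U_b,\qquad\text{where}\quad \delta=-\sum w_\Gamma(f)\Gamma,\quad\delta'=-\sum w'_\Gamma(f)\Gamma .
\]

Now let $f\in\OO(X)$, and write $f=\sum f_jT^j$ with $f_j\in\OO(U)$. Adding a constant, we may assume that $f_0$ vanishes at no point of $C_g\cap E$. Then $\delta'(E)=0$ and $\delta'\geq0$. By Lemma \ref{lem:completion} b), $\delta+\beta\delta'$ has nonnegative degree on the outer curves. Negativity gives
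\[
\delta\leq\delta+\beta\delta'\leq\delta(E)H\quad\text{on } U_b .
\]
Hence, if $\overline\delta$ is the pull-back of the direct image of $\delta$ on $Y$, the difference $\overline\delta-\delta$ is effective and supported on outer curves.

Near $E\cup B$ we have $M=\beta\dv h$, so $M\cdot\Gamma=0$ for every curve $\Gamma\subset E\cup B$. Lemma \ref{lem:completion} b), applied to $\overline W_M$, gives $\delta\cdot\Gamma\geq0$ for these curves. So $\overline\delta\cdot\Gamma\geq0$ as well, and negativity on $Y$ yields $\delta\leq\overline\delta\leq0$.

Finally, let $z\in C_g\cap E$, and let $\Gamma\in J$ lie over $z$. Then $w'_\Gamma(f)=w_\Gamma(f)\geq0$ and $r(\Gamma)=bH(\Gamma)>0$. Hence $\ord_\Gamma f_j>0$, that is $f_j(z)=0$, for all $j\geq1$.
\end{proof}

\subsection{Algebras of regular functions}

We need the reciprocity law around a point \cite{Par76,Yek92}. Let $\widehat\OO$ be a normal complete local ring of dimension two, with coefficient field $k'$ of characteristic zero. Each height one prime $\mathfrak p$ defines a two-dimensional local field, and a $k'$-valued residue $\Res_{\mathfrak p}$ on rational continuous $2$-forms over $k'$. This residue vanishes on forms regular at $\mathfrak p$, and $\sum_{\mathfrak p}\Res_{\mathfrak p}=0$. Residues commute with traces, which reduces the law to the case $\widehat\OO=k'[[t_1,t_2]]$. For the same reason, pull-back to a finite extension of local fields multiplies the residue by the degree.

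\begin{prop}\label{prop:fg}
If $\OO(X)$ is a finitely generated $R$-algebra, then $X$ is affine.
\end{prop}

\begin{proof}
Take here $U=Y\setminus(B\cup C_0)$ with $C_0$ irreducible. The normal scheme $X'=\Spec\OO(X)$ coincides with $P$ over $S_*$. Since $\OO(X)$ is the intersection of the valuation rings of the prime divisors of $X$, every prime divisor of $X'$ comes from one of $X$. Let $Q$ be the closure in $X'$ of $P|_{C_0}$. Then $T$ and all elements of $\OO(U)$ are regular on $X'\setminus Q$.

If $Q\subset P$, the affine morphism $X\to S'$ factors through a morphism $X'\to S'$. So $X\to X'$ is affine, and $X$ is affine.

Suppose that $Q\not\subset P$. As $P$ is affine, $Q\setminus P$ has pure codimension one in $Q$. Let $\widehat\OO$ be the completed local ring of $X'$ at a generic point of $Q\setminus P$. It is normal of dimension two, and we choose a coefficient field containing $k$.

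Cover $S_*$ by $U\setminus E$ and an affine neighborhood of the generic point of $C_0$. Over the latter, $P$ has a coordinate $T+\gamma$ with $\gamma\in K$, and $\gamma$ is a cocycle representing $\pm c$. By local duality, there is a regular $2$-form $\omega$ on $S$ with $\Res_{C_0}(\gamma\omega)\neq0$.

On $\Spec\widehat\OO$, the form $T\omega$ is regular at all height one primes except the branches $\mathfrak p$ of $Q$. Each branch dominates $C_0$, so
\[
\Res_{\mathfrak p}(T\omega)=-\Res_{\mathfrak p}(\gamma\omega)=-n_{\mathfrak p}\Res_{C_0}(\gamma\omega)
\]
for a positive integer $n_{\mathfrak p}$. The sum of these residues is nonzero, which contradicts the reciprocity law.
\end{proof}

\section{Affine $\Ga$-extensions of Type II}

\subsection{Classification}

\begin{thm}\label{thm:main}
Let $P\to S_*$ be a $\Ga$-torsor that is nontrivial near $o$, with class $c$. Let $\pi:X\to S$ be an extension of Type II, with invariants $\ell$, $a$ and $\JJ_X$ as in \S\ref{sub:gluing}. If $\ell\leq a$, then $\pi$ is affine. If $\ell>a$, the following are equivalent:

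i) $\pi$ is affine;

ii) $\pi$ is quasi-affine;

iii) $\pi_*\OO_X$ is an $\OO_S$-algebra of finite type;

iv) $\JJ_X\,c\neq0$.
\end{thm}

By Lemma \ref{lem:small} and Propositions \ref{prop:obstruction} and \ref{prop:fg}, it remains to prove that iv) implies i). So we assume that $\ell>a$ and $\JJ(M)c\neq0$, which means that there is no $M$-frame. We decrease $\lambda$ towards $M$ until $\lambda$-frames cease to exist. At that moment the corresponding torsor is nontrivial on some exceptional curve. This curve supplies enough positivity to construct regular functions on $X$ with poles over $B$.

\subsection{A nontrivial torsor over an exceptional curve}

\begin{lem}\label{lem:select}
There exist rational numbers $0<b<\ell$ and $\sigma>0$, a divisor $\lambda$ on $Y_b$ with a $\lambda$-frame, and a curve $\Gamma_0$ that belongs to $I$ or is a fold, with the following properties.
\begin{enumerate}
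\item $0\leq\lambda\leq bH$, and $\lambda=bH$ at the curves of $J$.
\item $\lambda\cdot\Gamma<0$ for $\Gamma\subset E\cup B$, and $(\lambda+\sigma N_b)\cdot\Gamma<0$ for every outer curve $\Gamma$ that belongs to $I$ or is a fold.
\item $\lambda(E)>(1-\sigma)\ell$, and $\sigma<1$ if $\Gamma_0$ is a fold.
\item $\lambda(\Gamma_0)\in\mathbb Z$, and the $\OO(\fl\lambda)$-torsor defined by the frame is nontrivial on $\Gamma_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $t(s,b)=(1+s)b-s(\ell+d)$ and
\[
\lambda_{s,b}=bH-sD_b=\min\big(bH,\ s\dv h+t(s,b)H\big).
\]
Then $M=\lambda_{\beta,b_*}$. Also $t(s,b)>0$ whenever $s\leq\beta$ and $(1+s)b>\ell$.

\emph{Step 1. There exist rational numbers $b\in(b_*,\ell)$ and $s_1\in(0,\beta]$, and an element $f\in R$, such that}
\[
(1+s_1)b>\ell,\qquad \JJ(\lambda_{s_1,b})\,c=0,\qquad fc\neq0,\qquad A_f\geq\lambda_{\beta,b}.
\]
Suppose first that $\JJ(\lambda_{\beta,b})c\neq0$ for all $b\in(b_*,\ell)$. Choose $s_1$ so small that $\ell-s_1(\ell+d)\geq a$. Then choose $b\geq a$ close enough to $\ell$ that $(1+s_1)b>\ell$. We get $\lambda_{s_1,b}\geq aH$, and the claim follows.

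Otherwise, for $f\neq0$ put
\[
b(f)=\inf_w\ \max\Big(\frac{A_f(w)}{H(w)},\ \frac{A_f(w)+\beta N(w)}{(1+\beta)H(w)}\Big).
\]
On a log resolution of $fh\m$, only the monomial valuations of the normal crossing divisor matter, and this is a rational linear program on finitely many segments and rays. So the infimum is rational and attained, and $f\in\JJ(\lambda_{\beta,b})$ if and only if $b<b(f)$. The ideals $\JJ(\lambda_{\beta,b})$ with $b_*\leq b<\ell$ form a chain and contain $\JJ(\ell H)$, which has finite colength. So $b(f)$ takes only finitely many values in $(b_*,\ell)$. By our assumptions, the maximum $b$ of $b(f)$ over all $f$ with $fc\neq0$ exists and lies in $(b_*,\ell)$. Take $s_1=\beta$ and an $f$ attaining this maximum.

\emph{Step 2. A perturbation.} Choose rational numbers $s_2>\beta$ and $0<\theta<s_1$ such that
\[
t(s_2,b)\geq0,\qquad s_2<1\ \text{ if }\beta<1,\qquad \theta\ell<(1+s_1)b-\ell .
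\]
Let $\zeta$ be a divisor supported on $I$, with negative degree on each curve of $I$. It is effective. Take it so small that $\zeta<\min(s_1,s_2-\beta)D_b$ at the curves of $I$, and $\zeta\cdot\Gamma<\theta D_b\cdot\Gamma$ for all folds $\Gamma$. For $s\in[s_1,s_2]$, put
\[
\lambda_s=\lambda_{s,b}+\zeta .
\]
The coefficients of $\lambda_s$ on $I$ are strictly decreasing affine functions of $s$. For general $\zeta$, at most one of them is an integer for each $s$.

The pair $(\lambda_s,\sigma=s-\theta)$ satisfies (1). Near $E\cup B$ we have $\lambda_s=s\dv h+t(s,b)H+\zeta$, which gives the first half of (2). The second half follows from Lemma \ref{lem:tree} b) and
\[
\lambda_s+\sigma N_b=(1+\sigma)bH-\theta D_b+\zeta .
\]
For (3), we have $\lambda_s(E)-(1-\sigma)\ell\geq(1+s)b-\ell-\theta\ell>0$. If a fold exists, then $h$ is not a unit, so $\beta<1$ and $\sigma<1$.

\emph{Step 3. The curve $\Gamma_0$.} A $\lambda_{s_1}$-frame exists. Since $\fl{\lambda_s}$ is left continuous in $s$, there is a largest $s\in[s_1,s_2]$ for which a $\lambda_s$-frame exists, and this $s$ is rational. Put $\lambda=\lambda_s$. For a reduced exceptional divisor $Q$, the exact sequence
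\[
H^1(Y_b,\OO(\fl\lambda-Q))\to H^1(Y_b,\OO(\fl\lambda))\to H^1(Q,\OO(\fl\lambda)|_Q)
\]
shows that our torsor is nontrivial on $Q$ if there is no $(\fl\lambda-Q)$-frame.

If $s<s_2$, this applies to the unique curve $Q=\Gamma_0\in I$ at which $\lambda$ is integral.

If $s=s_2$, let $Q$ be the sum of the folds at which $\lambda$ is integral. We have $A_f\geq\lambda_{\beta,b}>\lambda$ on $I$, and $A_f\geq\lambda$ at the folds. By Lemma \ref{lem:tree} c), $A_f>\lambda$ at the other curves of $J$. Hence $f\in\JJ(\fl\lambda-Q)$, so there is no $(\fl\lambda-Q)$-frame. As the folds are disjoint, the torsor is nontrivial on one component $\Gamma_0$ of $Q$.
\end{proof}

\subsection{Intersection numbers}

Fix the data of Lemma \ref{lem:select}. Over $U_b$, put
\[
\Xi=\Psi-N_b,\qquad \psi=\varphi_\lambda+\sigma\Xi,\qquad \varphi=\max(0,\psi).
\]
Property \eqref{eq:star} has three consequences.
\begin{itemize}
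\item[($\star1$)] If $\varphi_\lambda+\lambda<N_b$ along a closed set, then $\Xi=0$ and $\varphi=\psi=\varphi_\lambda$ near it.
\item[($\star2$)] If $\Psi<N_b$ along a closed set, then $\varphi_\lambda=N_b-\lambda$ near it.
\item[($\star3$)] Outside $\Supp\varphi_\lambda$ we have $\psi\leq0$, hence $\varphi=0$.
\end{itemize}
By \eqref{eq:max}, $\Psi$ has nonnegative degree on every complete curve over $U_b$. Likewise $\varphi_\lambda$, $\psi$ and $\varphi$ have nonnegative degree on curves contracted in $Y_b$. For a complete curve $C$ mapping onto an exceptional curve, $\deg C$ denotes the degree of that map.

\begin{lem}\label{lem:outer}
There is a constant $\epsilon_0>0$ with the following property. Let $C$ be a complete curve mapping onto an outer curve $\Gamma$. Then $\varphi\cdot C\geq0$. Suppose moreover that $C\subset\Supp\varphi_\lambda$, or that $\Gamma$ is a fold and $\Psi<N_b$ along $C$. Then $\psi\cdot C\geq0$, and $\psi\cdot C\geq\epsilon_0\deg C$ if $\Gamma$ belongs to $I$ or is a fold.
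\end{lem}

\begin{proof}
In the two stated cases, $\varphi_\lambda\cdot C\geq-\lambda\cdot C$, by \eqref{eq:sigma} and by ($\star2$) respectively. So $\psi\cdot C\geq-(\lambda+\sigma N_b)\cdot C$. Now use (2), together with the equality $\lambda=N_b=bH$ near a curve of $J$ that is not a fold.

The inequality $\varphi\cdot C\geq0$ is clear if $C\not\subset\Supp\varphi$. Otherwise $C\subset\Supp\varphi_\lambda$ by ($\star3$), and $\varphi\cdot C\geq\psi\cdot C\geq0$ by \eqref{eq:max}.
\end{proof}

Since $\lambda(\Gamma_0)$ is an integer, $\overline W_\lambda$ is a $\mathbb P^1$-bundle over the generic point of $\Gamma_0$. Let $G\subset\overline W_\lambda$ be the surface dominating $\Gamma_0$. If $\varpi_i$ is a local equation of $\fl\lambda$, the functions $\theta_i=\varpi_i\tau_i|_G$ identify $G$ birationally with the torsor of (4).

If $\Gamma_0$ is a fold, let $z_0$ be its intersection point with $D_b$. In that case the equation $\varpi_iT=0$ defines a rational section $(\theta_i^0)$ of the torsor, hence a curve $G_0\subset G$. By Lemma \ref{lem:star}, this section is regular away from $z_0$.

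We call a curve in $G$ \emph{ordinary} if it dominates $\Gamma_0$, is not contained in $\Sigma$, and is not $G_0$. If $\Gamma_0\in I$, put $\varphi'=\varphi_\lambda$, and let $\widetilde G$ be the normalization of $G$. If $\Gamma_0$ is a fold, put $\varphi'=\varphi$, and let $\widetilde G$ be the normalized strict transform of $G$ after blowing up the ideals defining $\Xi$ and $\varphi$. These ideals are trivial at the generic point of an ordinary curve, which we identify with its strict transform.

\begin{lem}\label{lem:ordinary}
For every divisor $\chi$ on $\widetilde G$ there is a $j>0$ such that $(j\varphi'+\chi)\cdot C\geq0$ for all ordinary curves $C$.
\end{lem}

\begin{proof}
The restriction of $\varphi'$ to $\widetilde G$ is effective. Its support contains the curve dominating $\Sigma\cap G$; in the case of a fold, this follows from \eqref{eq:star}. By \eqref{eq:sigma}, (2) and Lemma \ref{lem:outer}, $\varphi'$ is nef on $\widetilde G$ and has positive degree on that curve. So it is nef and big. By Kodaira's lemma, the required inequality holds for large $j$ and all but finitely many curves. It therefore suffices to show that $\varphi'\cdot C>0$ for every ordinary curve $C$.

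Suppose not. Then $C$ is disjoint from $\Supp\varphi'$. The points of the normalization of $C$ are of two kinds.

A point \emph{of the first kind} lies outside $\Supp\varphi_\lambda$. Near it $[\tau_i]\leq\lambda$, so the pole of $\theta_i|_C$ is bounded by the pull-back of the fractional part $\{\lambda\}$.

A point \emph{of the second kind} lies in $\Supp\varphi_\lambda$. This can only occur if $\Gamma_0$ is a fold. Since $\psi\leq0$ near such a point, we have $\Psi<N_b$ along it, so $\varphi_\lambda=N_b-\lambda$ near it by ($\star2$). The point therefore lies over $z_0$, and $\psi\leq0$ gives
\[
[T]\leq r:=N_b-(N_b-\lambda)/\sigma\leq\lambda ,
\]
where the last inequality uses $\sigma<1$. So the pole of $(\theta_i-\theta_i^0)|_C$ there is bounded by $\{\lambda\}$.

Let $k_2$ be the number of points of the second kind, counted with their ramification indices over $\Gamma_0$, and put $k_1=\deg C-k_2$. If $k_1>0$, the functions
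\[
\frac1{k_1}\Big(\mathrm{Tr}_{C/\Gamma_0}\,\theta_i-k_2\,\theta_i^0\Big)
\]
define a rational section of the torsor of (4); the last term is absent when $k_2=0$. At each point of $\Gamma_0$, this expression is a linear combination of Puiseux series whose poles are bounded by $\{\lambda\}|_{\Gamma_0}$. The coefficients of $\{\lambda\}|_{\Gamma_0}$ are less than one, because the exceptional divisor has simple normal crossings. So the section is regular, which contradicts (4).

If $k_1=0$, then $[T]\leq r$ near all of $C$, since $r=\lambda=N_b$ away from $z_0$. So $T$ defines a section of $\OO(r)|_C$. By (2),
\[
\sigma\, r\cdot\Gamma_0=(\lambda+\sigma N_b)\cdot\Gamma_0-N_b\cdot\Gamma_0<0 .
\]
The section therefore vanishes, and $C=G_0$. This is again a contradiction.
\end{proof}

\subsection{Construction of regular functions}

Let $\Lambda$ be a small perturbation of $\ell H$ on $Y$ such that $-\Lambda$ is ample, $\Lambda(E)=\ell$, and $\Lambda>bH$ at every exceptional curve. The $aH$-frame is a $\Lambda$-frame. Put $W=W_\Lambda$. It is projective over $W'=\Spec\OO(W)$, and $W\to W'$ is an isomorphism over $S_*$. If $\varpi$ is a local equation of $E$, then $W|_U$ is the line bundle with fiber coordinate $\varpi^\ell\tau$. So there is a birational morphism $X\to W$, and $\OO(W)\subset\OO(X)$.

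As $aH<\Lambda$ along $E$, the functions $\Phi_i$ that define $W_\Lambda$ glue, on the reduced preimage of $E$, to a section of a multiple of $\OO(\Lambda)|_E$. Since $\Lambda\cdot E<0$, we get:
\begin{equation}\label{eq:zero}
\varpi^\ell\tau\ \text{ vanishes on every complete curve of } W \text{ that dominates } E.
\end{equation}
Let $Z\subset W|_{E^\circ}$ be the curve $\varpi^\ell T=0$, that is, the graph of the nonzero leading coefficient of $g$. If its closure in $W$ had a point over $B$, this closure would be isomorphic to $E$, contrary to \eqref{eq:zero}. So $Z$ is closed in $W$.

On $W|_U$, the divisor $\Xi$ vanishes outside $Z$ and the fibers over $C_g\cap E$. We may therefore extend it by zero to all of $W$. This extends $\psi$ and $\varphi$ as well, and near the preimage of $B$ we have $\varphi=\psi=\varphi_\lambda$.

Let $\xi$ be the divisor on $Y_b$ supported on $I\cup\{\Gamma_0\}$, with $\xi(\Gamma_0)=1$ and degree zero on the other curves of $I$. Its coefficients on $I$ are positive, since $I\cup\{\Gamma_0\}$ is connected. For rational numbers $\eta,\varepsilon>0$, put
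\[
\Omega_1=(1-\eta)\varphi+\eta\psi+\varepsilon\xi,\qquad\Omega=\max(0,\Omega_1).
\]
All these divisors are $\Q$-Cartier on a model $\widetilde W\to W$ that dominates $Y_b$ and is obtained by normalized blow-ups with centers over $o$.

\begin{prop}\label{prop:nef}
For $0<\varepsilon\ll\eta\ll1$, the divisor $\Omega$ is nef on $\widetilde W$ over $W'$. Moreover $\Omega(\ord_F)=0$, and $\Omega\geq\varepsilon\xi$ near the preimage of $B$.
\end{prop}

\begin{proof}
The last assertion is clear. By (3),
\[
\psi(\ord_F)=\ell-\lambda(E)-\sigma\ell<0 ,
\]
so $\Omega(\ord_F)=0$ for $\varepsilon\ll\eta$.

Let $C\subset\widetilde W$ be a complete curve. By \eqref{eq:max}, it suffices to show that $\Omega_1\cdot C\geq0$, or else that $\Omega=0$ near the generic point of $C$. The first holds if $C$ is contracted in $Y_b$. So let $C$ map onto an exceptional curve $\Gamma$. Note that $\xi\cdot\Gamma\geq0$ unless $\Gamma=\Gamma_0$.

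We first observe that
\begin{equation}\label{eq:flat}
\varphi=\psi=\varphi_\lambda\ \text{ near } C\qquad\text{if }\ \Gamma\subset E\cup B,\ \text{ or if }\ \Gamma\in I\text{ and } C\not\subset\Supp\varphi_\lambda .
\end{equation}
For $\Gamma\subset B$ this holds by definition. In the other cases $\varphi_\lambda+\lambda<N_b$ along the part of $C$ lying over $U_b$, and ($\star1$) applies. For $\Gamma=E$, this inequality comes from \eqref{eq:zero} and $[\tau_i-\tau]\leq bH$. We now distinguish four cases.

a) \emph{$C\subset\Supp\varphi_\lambda$, or $\Gamma=\Gamma_0$ is a fold and $C$ maps onto $G_0$.} In the second situation, $\Psi<N_b$ along $C$. Apply Lemma \ref{lem:outer} if $\Gamma$ is outer, and \eqref{eq:flat}, \eqref{eq:sigma} and (2) if not. We get $\varphi\cdot C\geq0$ and $\psi\cdot C\geq0$. When $\Gamma=\Gamma_0$, the number $\psi\cdot C$ is at least a fixed positive multiple of $\deg C$. Hence $\Omega_1\cdot C\geq0$ for $\varepsilon\ll\eta$, uniformly in $C$.

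b) \emph{$C\not\subset\Supp\varphi_\lambda$ and $\Gamma\in I\setminus\{\Gamma_0\}$.} By \eqref{eq:flat}, $\Omega_1\cdot C=(\varphi_\lambda+\varepsilon\xi)\cdot C\geq0$.

c) \emph{$C\not\subset\Supp\varphi_\lambda$ and $\Gamma\in J\setminus\{\Gamma_0\}$.} Near the generic point of $C$ we have $\xi=0$, and ($\star3$) gives $\Omega=0$ there.

d) \emph{$\Gamma=\Gamma_0$ and $C$ maps onto an ordinary curve.} If $\Gamma_0\in I$, then $\Omega_1=\varphi_\lambda+\varepsilon\xi$ near $C$ by \eqref{eq:flat}, and we apply Lemma \ref{lem:ordinary} to $\chi=\xi$. If $\Gamma_0$ is a fold, Lemma \ref{lem:ordinary} for $\chi=\psi$ gives
\[
((1-\eta)\varphi+\eta\psi)\cdot C\geq\tfrac12\,\varphi\cdot C
\]
for small $\eta$, uniformly in $C$. We then apply it to $\chi=\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
There is a divisor $\Omega_0$ on $\widetilde W$, supported over $o$, that is ample over $W'$. It is obtained from $-\Lambda$ and the exceptional divisors of the blow-ups. For $0<\varepsilon''\ll\varepsilon'\ll1$, consider
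\[
\Omega'=\Omega-\varepsilon'H+\varepsilon''\Omega_0 .
\]
It is supported over $o$, and it is ample over $W'$ by Kleiman's criterion. It satisfies $\Omega'(\ord_F)<0$, and $\Omega'\geq\varepsilon\xi/2$ near the preimage of $B$. Let $f_1,\dots,f_m$ be sections generating $\OO(j\Omega')$ for some $j>0$. They are regular on $P$ and along $F$, so they belong to $\OO(X)$. Put
\[
X''=\Spec\OO(W)[f_1,\dots,f_m].
\]

No valuation of $L$ with a center on $X''$ has its center on $Y$ in $B$. Indeed, such a valuation would have a center on $\widetilde W$, by properness over $W'$. At that center, some $f_i^{-1}$ is a local equation of the effective divisor $j\Omega'$, whose support contains the center. So $f_i$ would have negative value.

Let $X'''\subset X''\times_SY$ be the closure of the graph of the rational map $X''\dashrightarrow Y$. By the above, it lies in $X''\times_SS'$. The fibers of $S'\to S$ contain no complete curve, so the proper morphism $X'''\to X''$ is finite, and $X'''$ is affine. The affine morphism $X\to S'$ factors through $X'''$. Hence $X\to X'''$ is affine, and so is $X$.
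\end{proof}

\subsection{Examples}\label{sub:examples}

We return to an arbitrary surface $S$. When $\ell>a$, let $\mu=C_g\cdot E$. This is the degree of the leading coefficient of $g$, viewed as a polynomial on $E^\circ\simeq\A^1$.

\subsubsection{Non-affine extensions over every geometric quotient}

\begin{cor}\label{cor:exist}
Fix $P$ and $S'$. If $\ell$ and $\mu$ are both large enough, then $\pi$ is not quasi-affine and $\pi_*\OO_X$ is not of finite type. Such extensions of $P$ with geometric quotient $S'$ exist.
\end{cor}

\begin{proof}
Let $E^*$ be the sum of $E$ and the divisor supported on $B$ that makes it orthogonal to $B$. All its coefficients are positive, so $E^*\geq\epsilon H$ for some $\epsilon>0$. We have $\dv h=C_g+dE^*$, so $d=\mu/|E^*\cdot E|$. The divisor $-M$ is nef by \eqref{eq:max}, and $M(E)=\ell d/(\ell+d)$. By negativity, $M\geq M(E)E^*$. So $M\geq aH$ for large $\ell$ and $\mu$, and then $\JJ_Xc=0$.

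For existence, take an affine neighborhood $U$ of $E^\circ$ in the original surface $S'$, as in the proof of \cite[Proposition 3.6]{DHK}. The restriction $H^0(U,\OO(\ell E))\to H^0(E^\circ,\OO(\ell E))$ is surjective, so every pair $(\ell,\mu)$ with $\ell>a$ is realized by some $g$.
\end{proof}

\subsubsection{Extensions of $\SL$ over the first blow-up}

Let $k$ be algebraically closed, and let $P=\{xv-yu=1\}$ over $S=\A^2$, with $\partial=x\partial_u+y\partial_v$. Let $S'=S_1$. After a linear change of coordinates we may take $U=\Spec k[y,s]$ with $s=x/y$, and $\tau=v/y$. Then $e=1$ and $a=2$. The extensions with quotient $S'$ are the threefolds
\[
X_g=\SL\cup\Spec k[y,s,T],\qquad T=v/y-g,\qquad g\in k[y^{\pm1},s].
\]
They are affine for $\ell\leq2$. For $\ell\geq3$, the germ $h$ consists of the branches at the origin of the curve $g(y,x/y)=0$ that are not tangent to $y=0$. Its multiplicity is $d=\mu$.

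\begin{prop}\label{prop:list}
For $\ell\geq3$, the threefold $X_g$ is affine exactly in the following cases:

a) $\mu\leq1$;

b) $\mu=2$, and either $\ell\leq5$, or $h$ has type $x^2+y^j$ with $j<2(\ell+2)/(\ell-2)$;

c) $\ell=3$, and either $\mu\in\{3,4\}$, or $\mu=5$ and $h$ has at least two distinct tangents;

d) $(\ell,\mu)=(4,3)$, and $h$ has at least two distinct tangents or has type $E_6$;

e) $(\ell,\mu)=(5,3)$, and $h$ has three distinct tangents.
\end{prop}

\begin{proof}
The annihilator of $c$ is $\m$, so $X_g$ is affine if and only if $\JJ_X=R$. On a smooth surface, the minimal log discrepancy of a $\Q$-ideal is computed by a weighted blow-up \cite[Theorem 1]{Kaw17}. So $X_g$ is non-affine if and only if, in some formal coordinates, a monomial valuation $w_\alpha$ with weights $(\alpha,1)$ and $\alpha\geq1$ satisfies
\begin{equation}\label{eq:weights}
1+\alpha\leq\min(\beta\,w_\alpha(h),\ b_*).
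\end{equation}
Since $\beta\mu<b_*$, the value $\alpha=1$ works when $1/\ell+1/\mu\leq1/2$. In general $w_\alpha(h)\leq\mu\alpha$. So \eqref{eq:weights} requires $\beta\mu>1$ and $\alpha\geq\alpha_0=1/(\beta\mu-1)$, and the condition $1+\alpha_0\leq b_*$ is the negation of \eqref{eq:intro}. This leaves the following pairs $(\ell,\mu)$. When $h$ has a multiple tangent, we take it to be $x=0$.

\emph{$\mu=2$ and $\ell\geq6$.} Inequality \eqref{eq:weights} forces $\beta\geq\mathrm{lct}(h)=1/2+1/j$, where $j=\infty$ for a double branch. This means $j\geq2\alpha_0=2(\ell+2)/(\ell-2)$, and then $\alpha_0$ works.

\emph{$(3,5)$.} Here $\beta=3/8$ and $b_*=24/11$. For a single tangent, $\alpha=8/7$ works. Otherwise $w_\alpha(h)\leq4\alpha+1$, which forces $\alpha\geq5/4>b_*-1$.

\emph{$(4,3)$.} Here $\beta=4/7$ and $b_*=28/11$. With two distinct tangents, $w_\alpha(h)\leq2\alpha+1$, which forces $\alpha\geq3>b_*-1$. For type $E_6$, we have $\mathrm{lct}(h)=7/12>\beta$. In the remaining case the tangent cone is $x^3$ and $h$ has no term in $y^4$, and $\alpha=7/5$ works.

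\emph{$(5,3)$.} Here $\beta=5/8$ and $b_*=40/13$. With three distinct tangents, $\mathrm{lct}(h)=2/3>\beta$. Otherwise $\alpha=3/2$ works.
\end{proof}

For $g=s^\mu y^{-\ell}$ we have $h=x^\mu$, and the list reduces to inequality \eqref{eq:intro}. In particular, $g=x^3/y^7$ gives an extension of Type II of $\SL$ that is not quasi-affine and whose algebra of regular functions is not finitely generated. This answers \cite[Question 3.11]{DHK} in the negative.

\end{document}
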